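\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\itm}[1]{\par\smallskip\noindent{\bf (#1)}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\begin{document}

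\title{Genotypes of irreducible representations \\
beyond finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Genotype Theorem of Kronstein, Bouc and Barker attaches
a Roquette subquotient, unique up to isomorphism, to each irreducible
representation of a finite $p$-group in characteristic zero. We
extend the theorem to every strongly monomial irrep of every finite
group. The genotype is then a supersolvable Roquette group, and it is
involved in every subquotient from which the irrep is tightly induced.
In particular, the original statement holds unchanged for all
abelian-by-supersolvable groups. Among the classes that contain the
nilpotent groups and are closed under subquotients and direct
products, we determine those on which it holds unchanged. We also
prove that, for every irrep of every finite group, the outcome of
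Roquette's reduction is independent of the choices made.

\smallskip
\noindent 2020 {\it Mathematics Subject Classification.}
Primary: 20C15; Secondary: 20D10, 19A22.

\smallskip
\noindent {\it Keywords:} tight induction, genetic subquotients,
Roquette groups, strongly monomial characters.
\end{abstract}

\section{Introduction and conclusions}

Throughout, $G$ is a finite group and $\KK$ is a field of
characteristic zero. An irreducible representation is called an
irrep. A finite group is said to be {\bf Roquette} when all its
abelian normal subgroups are cyclic. A method going back to Witt
\cite{Wit52} and Roquette \cite{Roq58} expresses any $\KK G$-irrep as
induced from a Roquette subquotient, with no change to the
endomorphism algebra or to the field of character values. Our subject
is the extent to which that subquotient is determined by the irrep.

We use the language of Barker \cite{Bar06}. Representations are
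identified with their modules and their characters, and $\QQ[\psi]$
is the field generated by the values of $\psi$. Two $\KK G$-irreps
are {\bf Galois conjugate} when they occur in the $\KK$-linear
extension of the same $\QQ G$-irrep. For $K \unlhd H \leq G$,
representations of $H/K$ are viewed as representations of $H$. An
example is the space $\psi^K$ of $K$-fixed points of a
$\KK G$-module $\psi$. An irrep $\psi$ is {\bf tightly induced} from
a $\KK H/K$-irrep $\phi$ when $\psi = \ind_H^G(\phi)$ and
$\res_H^G(\psi) - \phi$ contains no Galois conjugate of $\phi$. The
Genotype Theorem \cite[1.1]{Bar06} says that every $p$-group $G$ has
the following property.

\begin{itemize}
\item[$(*)$] Each $\KK G$-irrep $\psi$ is tightly induced from a
faithful irrep $\phi$ of a Roquette subquotient $H/K$. The irrep
$\phi$ is determined by $\psi$ and $H/K$, and the isomorphism class
of $H/K$ is determined by $\psi$.
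\end{itemize}

\noindent The case $\KK = \CC$ is due to Kronstein \cite{Kro66}, and
the uniqueness for $\KK = \QQ$ is due to Bouc \cite{Bou04}. Our main
result places no condition on $G$.

\begin{thm} \label{main}
{\rm (General Genotype Theorem)} Let $G$ be any finite group, and let
$\psi$ be a $\KK G$-irrep that is tightly induced from some
supersolvable subquotient. Then $\psi$ is tightly induced from a
faithful irrep $\phi$ of a supersolvable Roquette subquotient $H/K$.
For any such $H/K$ and $\phi$, the following hold.

\itm{1} We have $H = N_G(K)$ and $\phi \cong \psi^K$.

\itm{2} Suppose that $\psi$ is tightly induced from an irrep $\theta$
of an arbitrary subquotient $L/M$. After replacing $(L, M, \theta)$
with a $G$-conjugate, $(H \cap L)K = H$ and $H \cap M \leq K$. Hence
$H/K$ is isomorphic to the subquotient $(H \cap L)M/(K \cap L)M$ of
$L/M$.

\itm{3} If, in addition, $L/M$ is a supersolvable Roquette group and
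$\theta$ is faithful, then some isomorphism $H/K \rightarrow L/M$
carries $\phi$ to $\theta$.
\end{thm}

Extending the usage of \cite{Bar06}, we call $H/K$ a {\bf genetic
subquotient} and $\phi$ its {\bf germ}. The isomorphism class of
$H/K$ is the {\bf genotype} $\Typ(\psi)$. We shall check in Section 4
that the irreps satisfying the hypothesis are exactly those whose
absolutely irreducible constituents are {\bf strongly monomial} in the
sense of Olivieri--del R\'{\i}o--Sim\'on \cite{ORS04}, and we shall
call them by that name.

\begin{cor} \label{classes}
Suppose that $G$ has a solvable normal subgroup $N$ with abelian
Sylow subgroups such that $G/N$ is supersolvable. Then $G$ has
property $(*)$. In particular, $(*)$ holds for all hyperelementary,
supersolvable, metabelian and abelian-by-supersolvable groups.
\end{cor}

An extension to hyperelementary groups was contemplated in
\cite[Section 2]{Bar06}. The next result says exactly how far $(*)$
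can be extended to a class with the usual closure properties.

\begin{thm} \label{boundary}
{\rm (Boundary Theorem)} Let $\cX$ be a class of finite groups that
contains the nilpotent groups and is closed under subgroups,
homomorphic images and finite direct products. Then every group in
$\cX$ has property $(*)$ if and only if every Roquette group in $\cX$
is supersolvable.
\end{thm}

The hypothesis on $\psi$ in Theorem \ref{main} cannot be avoided by
defining the genotype differently. Proposition \ref{noext} shows that
$\Typ$ has no extension to all irreps of solvable groups that is
invariant under tight induction. Nevertheless, there is a uniqueness
theorem with no hypothesis at all. Roquette's reduction, recalled in
Section 2, repeatedly applies Clifford theory to a non-cyclic abelian
normal subgroup, and many choices are made along the way. It ends at a
Roquette group with a faithful irrep. We call any pair so obtained a
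{\bf Roquette limit} of the given irrep.

\begin{thm} \label{limit}
{\rm (Limit Theorem)} Let $\psi$ be any $\KK$-irrep of any finite
group. Given Roquette limits $(R, \phi)$ and $(R', \phi')$ of $\psi$,
there is an isomorphism $R \rightarrow R'$ carrying $\phi$ to $\phi'$.
\end{thm}

Let us compare these results with earlier work. The existence
assertions are known. For hyperelementary groups, see
Hambleton--Taylor--Williams \cite{HTW90}. Strong monomiality of
abelian-by-supersolvable groups is proved in \cite{ORS04}, and
Bakshi--Kaur \cite{BK17} carry that line of work to wider classes of
monomial groups. Our contribution lies in the uniqueness assertions.

The closest result that we know is due to Bouc--Th\'evenaz
\cite{BT12}. For an arbitrary finite group, they show that an irrep
can be recovered by induction from its fixed points at a suitable
Roquette subquotient. They also show, by a butterfly argument, that
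the minimal bisets stabilizing a given irrep are essentially unique.
That comparison applies to subquotients already known to afford a
stabilizing biset and to be minimal. A tight induction need not come
from fixed points, and a Roquette limit need not be minimal; examples
appear in Sections 4 and 5. For supersolvable Roquette subquotients,
Theorems \ref{firm} and \ref{prim} overcome both difficulties, after
which we can use the butterfly argument. The Limit Theorem has a
precedent in Dade--Loukaki \cite{DL04}. Their reductions pass to
stabilizers of linear characters, and their limits are unique up to an
equivalence weaker than isomorphism.

The direct proof of uniqueness in \cite[5.12]{Bar06} reads off the
genotype from the rational endomorphism algebra. That route is closed
to us. For every prime $p$, the affine group $\AGL_1(p)$ is a
supersolvable Roquette group whose faithful rational irrep has
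endomorphism algebra $\QQ$. Our proofs use no classification of
Roquette groups, even for $p$-groups.

Sections 2 and 3 prepare for Section 4, where Theorems \ref{main} and
\ref{limit} and Corollary \ref{classes} are proved. Section 5 gives a
construction of counter-examples, and Section 6 uses it to prove
Theorem \ref{boundary}.

\section{Tight induction and firm induction}

We first need a version of the Field-Changing Theorem
\cite[3.5]{Bar06} for arbitrary finite groups. For an irrep $\phi$ of
a finite group $H$ over a field of characteristic zero, let $e_\phi$
be the primitive central idempotent of $\QQ H$ acting as the identity
on $\phi$. Two irreps of $H$, possibly over different fields, are
{\bf quasiconjugate} when they have the same idempotent. Since
$\QQ H e_\phi$ is simple, an element $x \in \QQ H$ annihilates $\phi$
if and only if $x e_\phi = 0$. So quasiconjugate irreps have the same
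annihilator in $\QQ H$, and in particular the same kernel.

\begin{lem} \label{tight}
Let $H \leq G$, let $\phi$ be a $\KK H$-irrep, and put $e = e_\phi$
and $\psi = \ind_H^G(\phi)$. The following are equivalent.

\itm{a} $\psi$ is irreducible and is tightly induced from $\phi$.

\itm{b} $e g e = 0$ for all $g \in G - H$.

\smallskip \noindent When $\KK = \CC$, they are also equivalent to:

\itm{c} $\psi$ is irreducible and $\QQ[\psi] = \QQ[\phi]$.

\smallskip \noindent If {\rm (a)} holds, then every irrep
quasiconjugate to $\psi$ is tightly induced from an irrep
quasiconjugate to $\phi$.
\end{lem}

\begin{proof}
Let $B$ be the $\QQ$-span of $G - H$. Then $\res_H^G(\psi) = \phi
\oplus (B \otimes_{\QQ H} \phi)$. The second summand contains no
Galois conjugate of $\phi$ if and only if $eBe \otimes_{\QQ H} \phi
= 0$. Since $\phi$ is a non-zero module for the simple algebra
$\QQ H e$, this happens if and only if $eBe = 0$. In that case $\phi$
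occurs just once in $\res_H^G(\psi)$. By Frobenius reciprocity it
occurs in the restriction of each irreducible summand of $\psi$, so
$\psi$ is irreducible. Thus (a) and (b) are equivalent.

Over $\CC$, condition (a) says that $\la {}^\sigma \psi, \psi \ra =
\la {}^\sigma \phi, \phi \ra$ for all Galois automorphisms $\sigma$.
This means that $\psi$ is irreducible and has the same Galois
stabilizer as $\phi$, which is (c).

Finally, assume (a) and let $\psi'$ be quasiconjugate to $\psi$. Then
$e \psi' \neq 0$, so $\res_H^G(\psi')$ contains an irrep $\phi'$ with
$e_{\phi'} = e$. By (b), $\ind_H^G(\phi')$ is irreducible and tightly
induced. By Frobenius reciprocity, it is $\psi'$.
\end{proof}

So the set of subquotients from whose faithful irreps $\psi$ is
tightly induced depends only on the quasiconjugacy class of $\psi$.
Passing to $\CC$ and using (c), we see that tight induction is
transitive. Since induction cannot enlarge the field of values, (c)
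also shows that, when a tight induction of complex irreps is carried
out in two stages, both stages are tight.

We say that an irrep $\psi$ is {\bf firmly induced} from an irrep
$\phi$ of $H/K$ when
$$\psi \cong \ind_H^G(\phi) \qquad \mbox{and} \qquad
  \phi \cong \psi^K .$$
In that case $\psi^K$ is the summand $1 \otimes \phi$ of the induced
module. We record four consequences.

\begin{itemize}
\item The induction is tight, because no irrep of $H/K$ occurs in
$\res_H^G(\psi) - \phi$.

\item We have $H = N_G(K)$, because $N_G(K)$ stabilizes $\psi^K$
while the stabilizer of $1 \otimes \phi$ is $H$.

\item Firm induction is transitive, because $\psi^{K_1} =
(\psi^K)^{K_1}$ when $K \leq K_1 \leq H$.

\item Every irrep quasiconjugate to $\psi$ is firmly induced from
$H/K$. Indeed, a tight induction from $\phi$ is firm if and only if
$(1 - e_\phi) \sum_{k \in K} k$ annihilates $\psi$.
\end{itemize}

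The next lemma is the classical reduction step; compare \cite{Roq58}
and \cite[7.3]{BT12}.

\begin{lem} \label{step}
Let $\psi$ be a faithful $\KK G$-irrep, let $A$ be an abelian normal
subgroup of $G$, and let $M$ be the kernel of an irreducible
constituent of $\res_A^G(\psi)$. Then $\psi$ is firmly induced from
$N_G(M)/M$. If $A$ is not cyclic, then $N_G(M) < G$.
\end{lem}

\begin{proof}
By Clifford's Theorem, the kernels of the constituents of
$\res_A^G(\psi)$ are the $G$-conjugates $M'$ of $M$. They all have the
same order, so $\psi^{M'}$ is the sum of the constituents with kernel
exactly $M'$. Thus $\psi = \bigoplus_{M'} \psi^{M'}$, and $G$ permutes
the summands transitively. This proves the first assertion. The
abelian group $A/M$ has a faithful irrep, so it is cyclic. If $A$ is
not cyclic then $M \neq 1$. The conjugates of $M$ intersect trivially,
so $M$ is not normal.
\end{proof}

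{\bf Roquette's reduction} begins by dividing out the kernel of the
given irrep. As long as $G$ is not Roquette, one chooses a non-cyclic
$A$ and an $M$ as in the lemma, and one replaces $(G, \psi)$ with
$(N_G(M)/\Ker(\psi^M), \psi^M)$. The group order decreases, so the
process ends, and the final pair is a Roquette limit. By transitivity,
an irrep is firmly induced, hence tightly induced, from each of its
Roquette limits.

\section{Supersolvable Roquette groups}

Borrowing a word from Bouc \cite{Bou15}, we call a self-centralizing
cyclic normal subgroup an {\bf axis}. A group with an axis is
cyclic-by-abelian, hence supersolvable. Conversely, in a supersolvable
Roquette group $R$, any maximal abelian normal subgroup $A$ is an axis.
Otherwise $C_R(A)/A$ would contain a normal subgroup of $R/A$ with
prime order, whose preimage would be abelian.

Let $R$ be any group with an axis $A$, and let $n = |A|$. Write
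$\QQ_n$ for the field generated by the $n$-th roots of unity. The
group $R/A$ acts faithfully by power maps on the linear characters of
$A$. So we can identify $R/A$ with the subgroup of $\Gal(\QQ_n/\QQ)$
that acts on them in the same way. Let $\FF$ be its fixed field.

\begin{lem} \label{axis}
With this notation, the following hold.

\itm{1} The faithful $\CC R$-irreps are the representations
$\ind_A^R(\lambda)$ with $\lambda$ a faithful linear character of $A$.
They are mutually Galois conjugate. Their degree is $|R : A|$ and their
field of values is $\FF$.

\itm{2} Every $\CC R$-irrep $\xi$ has degree at most $|R : A|$. If
equality holds and $\QQ[\xi] \supseteq \FF$, then $\xi =
\ind_A^R(\nu)$ for a linear character $\nu$ with $\QQ[\nu] = \QQ_n$.
\end{lem}

\begin{proof}
Every subgroup of $A$ is normal in $R$. So a faithful irrep lies over
a faithful $\lambda$. For any faithful $\lambda$, the inertia group is
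$C_R(A) = A$, so $\ind_A^R(\lambda)$ is irreducible, and plainly it is
faithful. The group $\Gal(\QQ_n/\QQ)$ permutes the faithful $\lambda$
regularly. An element $\sigma$ fixes $\ind_A^R(\lambda)$ if and only
if ${}^\sigma \lambda$ is $R$-conjugate to $\lambda$, that is,
$\sigma \in R/A$. This proves (1).

Let $\nu$ be a constituent of $\res_A^R(\xi)$. Then $\xi$ occurs in
$\ind_A^R(\nu)$, which gives the bound. If equality holds, then $\xi
= \ind_A^R(\nu)$, so $\nu$ has trivial stabilizer in $R/A$. If also
$\QQ[\xi] \supseteq \FF$, then $\QQ[\nu] \supseteq \FF$. Hence
$\Gal(\QQ_n/\QQ[\nu])$ is a subgroup of $R/A$ fixing $\nu$, and it
must be trivial.
\end{proof}

The following theorem is what frees us from assumptions on $G$. For
rational irreps of $p$-groups, compare Bouc \cite[Chapter 9]{Bou10}.

\begin{thm} \label{firm}
{\rm (Firmness Theorem)} Let $G$ be any finite group. Suppose that a
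$\KK G$-irrep $\psi$ is tightly induced from a faithful irrep $\phi$
of a subquotient $H/K$ which has an axis. Then the induction is firm.
\end{thm}

\begin{proof}
By Section 2, we may take $\KK = \CC$. Let $A/K$ be an axis, with
order $n$. Write $\phi = \ind_A^H(\lambda)$, where $\lambda$ is a
linear character of $A$ with kernel $K$. In view of tightness and
Lemma \ref{axis}(1), it is enough to show that every $\CC H/K$-irrep
$\xi$ occurring in $\psi^K$ is faithful.

By Frobenius reciprocity, $\psi$ occurs in $\ind_H^G(\xi)$. Hence
$\xi(1) \geq \phi(1) = |H : A|$. By Lemma \ref{axis}(2), equality
holds. Therefore $\psi = \ind_H^G(\xi)$, and
$$\QQ[\xi] \supseteq \QQ[\psi] = \QQ[\phi] .$$
The same lemma now gives $\xi = \ind_A^H(\nu)$ for a linear character
$\nu$ of $A/K$ with $\QQ[\nu] = \QQ_n$.

Suppose that $\xi$ is not faithful. Then the order $d$ of $\nu$ is a
proper divisor of $n$ with $\QQ_d = \QQ_n$. This forces $d$ to be odd
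and $n = 2d$. Choose a $2$-element $x \in A$ mapping to the involution
of $A/K$. Both $\nu$ and $\lambda$ induce to $\psi$, so
$$\sum_{gA} \nu(g^{-1} x g) \; = \; \psi(x) \; = \;
  \sum_{gA} \lambda(g^{-1} x g) ,$$
where $gA$ runs over the cosets in $G$ such that $g^{-1} x g \in A$.
Every term on the left is $1$, because $\nu$ has odd order. Every term
on the right is $\pm 1$, and the term $\lambda(x)$ is $-1$. This is a
contradiction.
\end{proof}

The next theorem extends one direction of \cite[4.1]{Bar06}. For
hyperelementary groups, compare \cite[Section 2]{HTW90}. Monnard
\cite{Mon14} has a related result on expansive subgroups of certain
groups with cyclic Fitting subgroup.

\begin{thm} \label{prim}
A faithful irrep $\phi$ of a supersolvable Roquette group $R$ is not
tightly induced from any proper subgroup.
\end{thm}

\begin{proof}
Suppose otherwise. We may assume that $\KK = \CC$ and that $\phi$ is
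tightly induced from an irrep $\mu$ of a maximal subgroup $X$.

We claim that $X$ contains no axis of $R$. If it contained an axis
$A$, then $A$ would be an axis of $X$, and $\mu$ would lie over a
faithful linear character of $A$. By Lemma \ref{axis}(1), the fields
$\QQ[\mu]$ and $\QQ[\phi]$ would be the fixed fields of the distinct
groups $X/A$ and $R/A$, contrary to tightness.

Fix an axis $A$ of $R$. By the claim, $R = XA$. Put $B = X \cap A$.
As $X$ is maximal and all subgroups of $A$ are normal in $R$, the
index $|A : B|$ is a prime $p$. By Mackey decomposition,
$$\res_A^R(\phi) = \ind_B^A(\res_B^X(\mu)) .$$
Let $\beta$ be a constituent of $\res_B^X(\mu)$. All $p$ extensions
of $\beta$ to $A$ occur in $\res_A^R(\phi)$. So they are faithful and
mutually $R$-conjugate, and each has inertia group $A$. An element
conjugating one of them to another lies in the inertia group of
$\beta$, which is $C = C_R(B)$. Thus $C$ permutes the $p$ extensions
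transitively, and $|C : A| = p$. Note that $C \unlhd R$, and that $C$
is non-abelian because $A$ is self-centralizing.

Put $A_1 = X \cap C$. Then $C = A_1 A$, so $|A_1 : B| = |C : A_1| =
p$. As $B$ is central in $C$, the group $A_1$ is abelian. It is
normalized by $X$. It is also normalized by $A$, because $C/B$ has
order $p^2$ and so is abelian. Hence $A_1 \unlhd R$, and $A_1$ is
cyclic since $R$ is Roquette. Finally $A_1 \leq C_R(A_1) \leq C_R(B) =
C$. The subgroup $A_1$ cannot be central in $C$, since it has prime
index and $C$ is non-abelian. So $A_1$ is an axis of $R$ contained in
$X$, contradicting the claim.
\end{proof}

\section{Uniqueness of genotypes and germs}

Parts (1) and (2) of the next lemma are a form of the butterfly
argument of Bouc--Th\'evenaz \cite{BT12}.

\begin{lem} \label{butterfly}
Let $\psi$ be a $\KK G$-irrep firmly induced from an irrep $\phi$ of
$H/K$. Suppose also that $\psi = \ind_L^G(\theta)$, where $L \leq G$.

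\itm{1} After replacing $(L, \theta)$ with a $G$-conjugate,
$\theta^{K \cap L} \neq 0$.

\itm{2} Suppose that $\mu = \theta^{K \cap L}$ is non-zero. View $\mu$
as a representation of $(H \cap L)K/K \cong (H \cap L)/(K \cap L)$.
Then $\phi \cong \ind_{(H \cap L)K}^H(\mu)$.

\itm{3} If the induction from $\theta$ to $\psi$ is tight, then so is
the induction in {\rm (2)}.
\end{lem}

\begin{proof}
Taking $K$-fixed points in the Mackey decomposition gives
$$\phi \; \cong \; \psi^K \; \cong \; \bigoplus_{HgL \subseteq G}
  \ind_{(H \cap {}^g L)K}^H \big( ({}^g \theta)^{K \cap {}^g L}
  \big) .$$
Since $\phi$ is irreducible, exactly one summand is non-zero. This
proves (1) and (2). When $\KK = \CC$, part (3) follows from
$$\QQ[\phi] \subseteq \QQ[\mu] \subseteq \QQ[\theta] = \QQ[\psi]
  = \QQ[\phi] .$$
Here the second inclusion holds because each value of $\mu$ is an
average of values of $\theta$.

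For general $\KK$, take a complex irrep $\psi'$ quasiconjugate to
$\psi$. It is firmly induced from $H/K$, and it is tightly induced
from some $\theta'$ quasiconjugate to $\theta$. As $\theta$ and
$\theta'$ have the same annihilator in $\QQ L$, the spaces $\mu$ and
$\mu' = (\theta')^{K \cap L}$ have the same annihilator in the
rational group algebra of $H \cap L$. So $\mu'$ is non-zero,
irreducible by (2), and quasiconjugate to $\mu$. The complex case and
condition (b) of Lemma \ref{tight} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis, $\psi$ is tightly induced from an irrep of a
supersolvable subquotient. Any Roquette limit of that irrep supplies
$H/K$ and $\phi$ as required.

Now take any such $H/K$ and $\phi$. By Theorem \ref{firm}, the
induction is firm, and (1) follows.

For (2), conjugate $(L, M, \theta)$ as in Lemma \ref{butterfly}. Then
$\phi$ is tightly induced from the irrep $\theta^{K \cap L}$ of
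$(H \cap L)K/K$. Theorem \ref{prim} yields $(H \cap L)K = H$. So
\begin{equation} \label{link}
\res_{H \cap L}^H(\phi) \cong \theta^{K \cap L} .
\end{equation}
The group $H \cap M$ acts trivially on the right-hand side, whence
$H \cap M \leq \Ker(\phi) = K$. Consequently
$$H/K \; \cong \; (H \cap L)/(K \cap L) \; \cong \;
  (H \cap L)M/(K \cap L)M .$$

In the situation of (3), we can also apply (2) with the two
subquotients interchanged. So $|H/K| = |L/M|$, and therefore
$(H \cap L)M = L$ and $K \cap L \leq M$. By (\ref{link}), the displayed
isomorphism carries $\phi$ to $\theta$.
\end{proof}

We have shown, in fact, that any two genetic subquotients for $\psi$
are linked after conjugation, as Bouc \cite[9.6.1]{Bou10} showed for
$p$-groups. We have also shown that $G$ has property $(*)$ whenever
all its Roquette subquotients are supersolvable, because every irrep
is tightly induced from a Roquette limit.

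\begin{proof}[Proof of Corollary \ref{classes}]
The hypothesis passes to subquotients. So it suffices to show that $G$
is supersolvable if it is Roquette. The Fitting subgroup $F$ of $N$ is
abelian and normal in $G$, hence cyclic. Therefore $[G,G]$ centralizes
$F$, and $[G, N] \leq C_N(F) = F$. Thus $F$ is cyclic, $N/F$ is central
in $G/F$, and $G/N$ is supersolvable. It follows that $G$ is
supersolvable.
\end{proof}

Let us justify our use of the term strongly monomial. In \cite{ORS04},
a complex irrep is so called when it is induced from a linear
character $\lambda$ of a subgroup $A$ such that, writing $K =
\Ker(\lambda)$ and $H = N_G(K)$, the group $A/K$ is an axis of $H/K$
and $e_\lambda g e_\lambda = 0$ for all $g \in G - H$. By Lemma
\ref{axis}(1), $e_\lambda = e_\phi$ where $\phi = \ind_A^H(\lambda)$.
So, by Lemma \ref{tight}, such an irrep is tightly induced from the
supersolvable group $H/K$. Conversely, by Theorem \ref{main}(1), an
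axis of a genetic subquotient provides $A$ and $\lambda$.

We can now extend \cite[5.9]{Bar06}.

\begin{cor}
Consider a function defined on the strongly monomial irreps of all
finite groups over all fields of characteristic zero. It is invariant
under group isomorphism, quasiconjugacy and tight induction if and
only if it depends only on the genotype.
\end{cor}

\begin{proof}
The genotype has these invariance properties by Theorem \ref{main},
Lemma \ref{tight} and transitivity. A function with these properties
takes the same value on an irrep as on a germ, and the faithful irreps
of the genotype are mutually quasiconjugate by Lemma \ref{axis}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $\psi$ be a faithful $\KK G$-irrep, firmly induced from a faithful
irrep $\phi$ of a Roquette subquotient $H/K$. Take $A$ and $M$ as in
Lemma \ref{step}, and put $L = N_G(M)$ and $\theta = \psi^M$. We claim
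that $\theta$, as an irrep of $L/\Ker(\theta)$, is firmly induced from
a pair isomorphic to $(H/K, \phi)$.

Apply Lemma \ref{butterfly} to the firm induction from $L/M$. After
conjugating $(H, K, \phi)$, we have $\phi^{H \cap M} \neq 0$ and
$$\theta \cong \ind_{(H \cap L)M}^L(\phi^{H \cap M}) .$$
The group $(H \cap A)K/K$ is abelian and normal in $H/K$, hence
cyclic. So its subgroup $(H \cap M)K/K$ is normal in $H/K$. Since
$\phi$ is irreducible and faithful, $\phi^{H \cap M} = \phi$ and
$H \cap M \leq K$.

Put $H_1 = (H \cap L)M$ and $K_1 = (K \cap L)M$. Then $H_1/K_1 \cong
(H \cap L)/(K \cap L)$. Via this isomorphism, the restriction of
$\phi$ becomes an irrep $\phi_1$ of $H_1/K_1$ that induces to
$\theta$. In particular, $\theta^{K \cap L} = \theta^{K_1}$ contains
$\phi_1$ and is non-zero. Now apply Lemma \ref{butterfly}(2) to the
firm induction from $H/K$. It gives
$$\dim \phi \; = \; |H : (H \cap L)K| \, \dim \theta^{K_1}
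  \; \geq \; |H : (H \cap L)K| \, \dim \phi .$$
So $(H \cap L)K = H$ and $\theta^{K_1} \cong \phi_1$. Thus $\theta$ is
firmly induced from $(H_1/K_1, \phi_1) \cong (H/K, \phi)$. Since
$\Ker(\theta) \leq \Ker(\phi_1) = K_1$, the claim is proved.

To deduce the theorem, we may assume that $\psi$ is faithful. It is
firmly induced from $(R, \phi)$. Apply the claim at each step of a
reduction ending at $(R', \phi')$. We find that $\phi'$ is firmly
induced from a pair isomorphic to $(R, \phi)$. Hence $|R| \leq |R'|$.
By symmetry the orders are equal, so that pair is $(R', \phi')$ itself.
\end{proof}

When the Roquette limit is supersolvable, it is the genotype. In
general it can be larger. The group $A_5 \times C_3$ is Roquette, so
it is the Roquette limit of each of its faithful complex irreps of
degree $5$. Those irreps are tightly induced from linear characters of
$A_4 \times C_3$ with order $3$, and their genotype is $C_3$.

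\section{Counter-examples from affine actions}

From here on, all representations are over $\CC$. The following
construction uses the two standard monomial bases for the
Schr\"odinger representation of a Heisenberg group. It converts an
irreducible restriction into a pair of tight inductions.

\begin{lem} \label{affine}
{\rm (Affine Lemma)} Let $r$ be a prime. Let a finite group $X$ act
transitively by affine transformations on a finite vector space
$\Omega$ over $\ZZ/r$. Suppose that the stabilizer $X_0$ of $0$
contains a central subgroup of $X$ with order $r$. Let $\phi$ be a
faithful irrep of $X$ whose restriction $\phi_0$ to $X_0$ is
irreducible and satisfies $\QQ[\phi_0] = \QQ[\phi]$. Let $A$ be the
additive group of affine functions $\Omega \rightarrow \ZZ/r$. Then
$G = A \rtimes X$ has an irrep that is tightly induced both from a
pair isomorphic to $(X, \phi)$ and from a pair isomorphic to
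$(X_0, \phi_0)$.
\end{lem}

\begin{proof}
Let $\epsilon$ be a faithful linear character of $\ZZ/r$, and identify
$\ZZ/r$ with the group $Z \leq A$ of constant functions. Let $\rho$ be
the $\CC G$-module with basis $\{ v_w : w \in \Omega \}$ such that
$f v_w = \epsilon(f(w)) v_w$ and $x v_w = v_{xw}$ for $f \in A$ and
$x \in X$. The basis vectors afford distinct characters of $A$. So
$\rho$ is irreducible, and it is induced from the linear character
$\alpha : fx \mapsto \epsilon(f(0))$ of $A X_0$. The vector
$\sum_w v_w$ affords the character $\epsilon \times 1$ of $Z \times
X$. This subgroup has index $|\Omega|$, so $\rho$ is induced from
$\epsilon \times 1$ too. Inflating $\phi$ to $G$, we obtain
$$\psi := \rho \otimes \phi \; = \; \ind_{A X_0}^G(\alpha \otimes
  \phi_0) \; = \; \ind_{Z \times X}^G(\epsilon \times \phi) .$$
The group $A X_0$ is the inertia group of $\res_A(\alpha)$. So $\psi$
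is irreducible, with Clifford correspondent $\alpha \otimes \phi_0$.

The matrix group $\phi(X_0)$ contains the scalar $r$-th roots of
unity. Hence the two inducing representations have images $\phi(X_0)$
and $\phi(X)$, and their characters take values in $\QQ[\phi]$. A
Galois automorphism fixing $\psi$ fixes $\epsilon$, as we see by
restricting to $Z$. It therefore fixes $\alpha$ and the Clifford
correspondent $\alpha \otimes \phi_0$, so it fixes $\phi_0$. Thus
$\QQ[\phi] = \QQ[\phi_0] \subseteq \QQ[\psi]$, and both inductions are
tight.
\end{proof}

For example, let $X = \SL_2(3) \times C_3$ act on $\ZZ/3$ by
translations, with kernel $X_0 = Q_8 \times C_3$. Let $\phi$ be the
product of the rational-valued irreducible character of degree $2$ and
a faithful linear character of $C_3$. Both $X$ and $X_0$ are Roquette.
So $(*)$ fails for the resulting solvable group $G$, which has order
$648$. Moreover, the tight induction from $X$ is not firm. If it were,
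then Lemma \ref{butterfly} would make $X$ a subquotient of $X_0$, since
$\phi$ is not induced from a proper subgroup.

\begin{pro} \label{noext}
Let $I$ be a function on the complex irreps of finite solvable groups
that is invariant under group isomorphism and under tight induction
from subquotients. Then $I$ takes the same value on some faithful
irrep of $C_6$ as on some faithful irrep of $Q_8 \times C_3$. In
particular, no such function extends $\Typ$.
\end{pro}

\begin{proof}
In the unit quaternions, let $Q_8 = \{ \pm 1, \pm i, \pm j, \pm k \}$,
let $O$ be its normalizer, the binary octahedral group, and let $T$ be
the binary tetrahedral subgroup, which has index $2$. Let $P$ and $S$
be the preimages of subgroups $D_8$ and $S_3$ of $O/\{ \pm 1 \} \cong
S_4$. Then $P \cap T = Q_8$ and $S \cap T \cong C_6$. For $U \in
\{ O, P, S \}$, let $Y_U$ be the group of transformations
$$\HH \ni x \mapsto a x b^{-1} , \qquad a \in U , \quad b \in P ,
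  \quad aT = bT .$$
The trace of this transformation is $4 \re(a) \re(b)$. It is rational,
because $2 \re(a)$ lies in $\ZZ$ for $a \in T$ and in $\sqrt{2}\, \ZZ$
for $a \in O - T$. Let $\omega$ be a faithful linear character of
$C_3$. Let $\phi_U$ be the faithful representation of $X_U = Y_U
\times C_3$ obtained by complexifying $\HH$ and tensoring with
$\omega$. Then $\QQ[\phi_U] = \QQ_3$ in all three cases.

The group $Y_P$ contains the left and right multiplications by $Q_8$,
so $\phi_P$ is irreducible. Writing $axb^{-1} = (axa^{-1})(ab^{-1})$,
we see that $Y_P$ permutes the set $Q_8$, and it does so transitively.
Thus $\phi_P$ is induced from a linear character of order $6$. The
induction is tight, so $\Typ(\phi_P) = C_6$.

The elements of $Y_S$ with $a, b \in T$ form a subgroup $C_3 \times
Q_8$ of index $2$. It acts on $\HH$ with character $\omega \times \tau
+ \overline{\omega} \times \tau$, where $\tau$ is the faithful irrep
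of $Q_8$. The other elements of $Y_S$ invert $C_3$ and interchange the
two constituents. So $\phi_S$ is irreducible, and it is induced from
the irrep $\omega \times \tau \times \omega$ of $C_3 \times Q_8 \times
C_3$. That irrep has field of values $\QQ_3$ and image $Q_8 \times
C_3$. So $\Typ(\phi_S) = Q_8 \times C_3$.

The solvable group $X_O$ maps onto $S_4$ via $a$. It therefore acts
affinely on three points through $S_3 = \AGL_1(3)$, with stabilizer
$X_P$, and on four points through $S_4 = \AGL_2(2)$, with stabilizer
$X_S$. Both stabilizers contain the scalars of order dividing $6$.
Two applications of the Affine Lemma give $I(\phi_P) = I(\phi_O) =
I(\phi_S)$. It remains only to pass to germs of $\phi_P$ and $\phi_S$.
\end{proof}

\section{The scope of the Genotype Theorem}

We now prove Theorem \ref{boundary}. One direction was observed after
the proof of Theorem \ref{main}. For the other, we need two
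group-theoretic lemmas. Let $\cX$ be a class as in the theorem.

\begin{lem} \label{extra}
Suppose that $\cX$ contains a solvable Roquette group $R$ which is not
supersolvable. Then $\cX$ contains a solvable group $E \rtimes \Gamma$
such that $E$ is a non-abelian $p$-group with cyclic centre, $E/Z(E)$
is elementary abelian, and $\Gamma$ acts faithfully and irreducibly on
$E/Z(E)$.
\end{lem}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup of $R$. It is cyclic but
is not an axis. So there is a chief factor $N/A$ of $R$ with $N \leq
C_R(A)$. Say $N/A$ is a $p$-group. Then $N$ is nilpotent, and $Z(N) =
A$ by maximality. Let $E_0$ be the Sylow $p$-subgroup of $N$. Then
$Z_0 = Z(E_0)$ is cyclic and $V = E_0/Z_0 \cong N/A$. Commutation is a
non-degenerate alternating form on $V$ with values in the subgroup
$[E_0, E_0]$ of $Z_0$, which has order $p$. In particular
$\dim V \geq 2$.

The map $(x, g) \mapsto (xg, g)$ embeds $E_0 \rtimes R$ in $R \times
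R$. So $E_0 \rtimes U \in \cX$ for every subgroup $U$ of the image of
$R$ in $\Aut(E_0)$. Choose $U$ minimal subject to acting irreducibly
on $V$, and let $U_1$ be the kernel of that action. A $p'$-element of
$U_1$ centralizes $[E_0, E_0]$, hence the cyclic group $Z_0$, hence
$E_0$. So $U_1$ is a $p$-group. Being irreducible on $V$, the
non-trivial solvable group $U/U_1$ has a non-trivial normal
$s$-subgroup for some prime $s \neq p$. Let $S$ be a Sylow
$s$-subgroup of its preimage. By the Frattini argument $U = U_1
N_U(S)$. By minimality $S \unlhd U$, and so $[S, U_1] = 1$.

Put $E = C_{E_0}(U_1)$. It is $U$-stable, so either $E Z_0 = E_0$ or
$E \leq Z_0$. Suppose the latter. For $u \in U_1$, the map $x \mapsto
x^{-1} u(x)$ is an $S$-equivariant homomorphism $E_0 \rightarrow Z_0$,
and $E$ is the intersection of the kernels of these maps. So $V$ is an
$S$-subquotient of a direct power of $Z_0$. Every $S$-composition
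factor of $Z_0$ is isomorphic to $[E_0, E_0]$. By Maschke's Theorem,
each element of $S$ acts on $V$ as the scalar $k \in (\ZZ/p)^\times$
by which it acts on $[E_0, E_0]$. Bilinearity of commutation gives
$k^2 = k$. So $S$ acts trivially on $V$, which is absurd.

Therefore $E Z_0 = E_0$. Hence $Z(E) = E \cap Z_0$ and $E/Z(E) \cong
V$. We take $\Gamma = U/U_1$.
\end{proof}

\begin{lem} \label{roq}
Let $P$ be a $p$-group with cyclic centre $Z$ and with $P/Z$
elementary abelian. Let $\Delta$ be a solvable group acting on $P$,
faithfully on $P/Z$, such that every non-trivial $\Delta$-stable
subgroup of $P/Z$ has non-abelian preimage. Let $C$ be a cyclic
$p'$-group. Then $X = (P \rtimes \Delta) \times C$ is Roquette, and any
irrep of $X$ lying over a faithful linear character of $Z \times C$ is
faithful.
\end{lem}

\begin{proof}
Let $Y$ be an abelian normal subgroup of $X$. The hypothesis gives
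$Y \cap P \leq Z$. So $[Y, P] \leq Z$, and therefore $Y \leq P \times
C$. By coprimality, $Y$ lies in the cyclic group $Z \times C$. This
applies, in particular, to every minimal normal subgroup of $X$, and
the last assertion follows.
\end{proof}

Assume from now on that every group in $\cX$ has property $(*)$. By
Lemma \ref{tight}, the uniqueness of the isomorphism class in $(*)$
holds over $\CC$. Since every irrep has a Roquette limit, we have:

\begin{itemize}
\item[$(\dagger)$] If an irrep of a group in $\cX$ is tightly induced
from a faithful irrep of a Roquette subquotient $X$, then it is not
tightly induced from any subquotient with order less than $|X|$.
\end{itemize}

\noindent Here $X$ may be the whole group.

\medskip
\noindent {\bf Step 1: every group in $\cX$ is solvable.} Otherwise
$\cX$ contains a non-abelian simple group $S$ whose proper subgroups
are solvable. By Thompson \cite[Corollary 1]{Tho68}, $S$ is a group
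$\PSL_2(q)$ with $q = 4$ or $q \geq 7$, or a Suzuki group $\Sz(q)$, or
$\PSL_3(3)$. In each case, some linear character $\alpha$ of a proper
subgroup $B$ induces irreducibly to $S$, as we now check.

In the first two cases, $S$ is doubly transitive with a Borel subgroup
$B$ as point stabilizer. The two-point stabilizer $T$ has a normal
complement in $B$, is cyclic of order at least $3$, and is inverted by
an element interchanging the two points. We inflate a faithful linear
character of $T$ to $B$ and apply Mackey's irreducibility criterion.
In the third case, $S = \SL_3(3)$ has rank $3$ on the $26$ non-zero
vectors and rank $2$ on the $13$ lines. The difference of the two
permutation characters is irreducible, and it is induced from a linear
character of the stabilizer of a line.

Let $n$ be the order of $\alpha$, and let $\omega$ be a faithful
linear character of $C_n$. The group $S \times C_n$ is Roquette and
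belongs to $\cX$. Its faithful irrep $\ind_B^S(\alpha) \times \omega$
is induced from $\alpha \times \omega$, and both have field of values
$\QQ_n$. This contradicts $(\dagger)$.

\medskip
Suppose, for a contradiction, that some Roquette group in $\cX$ is not
supersolvable. Take $E \rtimes \Gamma \in \cX$ as in Lemma \ref{extra}.
Put $Z = Z(E)$ and $V = E/Z$ and $\Gamma_0 = C_\Gamma(Z)$. Let $D$ be
the Fitting subgroup of $\Gamma_0$. Since $O_p(\Gamma) = 1$, the group
$D$ is a $p'$-group. If $\Gamma_0$ were trivial, then $\Gamma$ would
be a $p'$-subgroup of the abelian group $\Aut(Z)$. Its order would
divide $p - 1$, and irreducibility would force $\dim V = 1$. So
$D \neq 1$. Let $C$ be a cyclic group whose order is $|D|$, and let
$\omega$ be a faithful linear character of $C$.

Let $\zeta$ be a faithful linear character of $Z$. Since $E$ has class
$2$, any irrep of $E$ over $\zeta$ vanishes off $Z$, and so there is
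just one. It is $D$-invariant. By \cite[8.16]{Isa76}, it has a unique
extension $\eta_\zeta$ to $ED$ whose determinantal order is coprime to
$|D|$. Uniqueness implies that
\begin{equation} \label{canon}
{}^g (\eta_\zeta) = \eta_{{}^g \zeta} \, , \qquad
{}^\sigma (\eta_\zeta) = \eta_{{}^\sigma \zeta}
\end{equation}
for $g \in \Gamma$ and Galois automorphisms $\sigma$. By Gallagher's
Theorem \cite[6.17]{Isa76}, the products $\eta_\zeta \delta$, for
linear characters $\delta$ of $D$, are distinct irreps.

\medskip
\noindent {\bf Step 2: $\Gamma$ fixes every linear character $\delta$
of $D$, and $\Gamma_0 = D$.} Put $X_1 = (E \rtimes \Gamma) \times C$.
Consider the irrep $\theta = \eta_\zeta \delta \times \omega$ of the
normal subgroup $ED \times C$, and let $\chi$ be an irrep of $X_1$
over $\theta$. By Lemma \ref{roq}, $X_1$ is Roquette and $\chi$ is
faithful. Let $J$ be the stabilizer in $X_1$ of $e = e_\theta$. The
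distinct conjugates of $e$ are orthogonal, so $\chi =
\ind_J^{X_1}(e \chi)$. The induction is tight, because $e$ acts as the
identity on every Galois conjugate of $e\chi$ and annihilates the
complement $(1 - e) \chi$. By $(\dagger)$, we have $J = X_1$.

Thus, given $g \in \Gamma$, we have ${}^g \theta = {}^\sigma \theta$
for some Galois automorphism $\sigma$. Restriction to $C$ shows that
$\sigma$ fixes $\omega$, so $\sigma$ fixes $\delta$. Restriction to
$Z$ shows that ${}^g \zeta = {}^\sigma \zeta$. By (\ref{canon}) and
Gallagher's Theorem, ${}^g \delta = \delta$.

It follows that $[\Gamma_0, D] \leq [D, D] \leq \Phi(D) \leq
\Phi(\Gamma_0)$. In the solvable group $\Gamma_0/\Phi(\Gamma_0)$, the
Fitting subgroup is $D/\Phi(\Gamma_0)$, and it contains its own
centralizer \cite[III.4.2]{Hup67}. Hence $\Gamma_0 = D$.

\medskip
\noindent {\bf Step 3: the contradiction.} Let $P$ be the central
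product $(E \times E)/\{ (z, z^{-1}) : z \in Z \}$, whose centre we
identify with $Z$. Define
$$\Delta = \{ (g, h) \in \Gamma \times \Gamma : g h^{-1} \in D \}
  , \qquad X = (P \rtimes \Delta) \times C .$$
The componentwise action of $\Delta$ on $P$ is well-defined because
$D$ centralizes $Z$. The group $X$ is a subquotient of $(E \rtimes
\Gamma)^2 \times C$, so it belongs to $\cX$. The two summands of $P/Z =
V \oplus V$ are irreducible under $\Delta$. They are non-isomorphic,
since $D \times 1$ acts trivially on only one of them. So every
non-zero submodule contains one of the summands, and Lemma \ref{roq}
applies. In particular, $X$ is Roquette.

By Step 2, the inertia group of $\zeta$ in $X$ is $N = (P \rtimes
(D \times D)) \times C$. The irrep $\eta_\zeta \times \eta_\zeta \times
\omega$ of $ED \times ED \times C$ factors through an irrep $\kappa$ of
$N$. It lies over $\zeta$ and remains irreducible on $P$. Hence $\phi =
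\ind_N^X(\kappa)$ is a faithful irrep of $X$.

The non-trivial nilpotent group $D$ has a linear character $\delta$
of some prime order $r$. Since $\Gamma$ fixes $\delta$, the formula
$(g, h) \mapsto \delta(g h^{-1})$ defines a linear character of
$\Delta$. Inflate it to $X$ and let $X_0$ be the kernel. Then $X_0$ is
normal of index $r$, it contains $P \times C$, and $X_0 N = X$. So
$$\phi_0 := \res_{X_0}^X(\phi) =
  \ind_{N \cap X_0}^{X_0}(\res_{N \cap X_0}^N(\kappa)) ,$$
which is irreducible by the Clifford correspondence.

Let $\sigma$ be a Galois automorphism fixing $\phi_0$. Restricting to
$Z \times C$, we see that $\sigma$ fixes $\omega$ and that
${}^\sigma \zeta = {}^g \zeta$ for some $g \in \Gamma$. By
(\ref{canon}), ${}^\sigma \kappa = {}^{(g,g)} \kappa$, so $\sigma$
fixes $\phi$. Thus $\QQ[\phi_0] = \QQ[\phi]$.

Let $X$ act on $\Omega = \ZZ/r$ by translations, with kernel $X_0$.
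Since $r$ divides $|C|$, all the hypotheses of the Affine Lemma hold.
The resulting group $G = A \rtimes X$ embeds in the direct product of
$X$ and the $r$-group $A \rtimes (X/X_0)$. So $G \in \cX$. But $G$ has
an irrep that is tightly induced from a faithful irrep of the Roquette
group $X$ and also from an irrep of the smaller group $X_0$. This
contradicts $(\dagger)$, and the Boundary Theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{BK17}
G.\ K.\ Bakshi, G.\ Kaur, {\it Character triples and Shoda pairs},
arXiv:1702.00955.

\bibitem{Bar06}
L.\ Barker, {\it Genotypes of irreducible representations of finite
$p$-groups}, J.\ Algebra {\bf 306}, 655--681 (2006);
arXiv:1809.10957.

\bibitem{Bou04}
S.\ Bouc, {\it The functor of rational representations for
$p$-groups}, Advances in Math.\ {\bf 186}, 267--306 (2004).

\bibitem{Bou10}
S.\ Bouc, ``Biset Functors for Finite Groups'', Lecture Notes in
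Math.\ 1990 (Springer, Berlin, 2010).

\bibitem{Bou15}
S.\ Bouc, {\it The Roquette category of finite $p$-groups}, J.\ Eur.\
Math.\ Soc.\ {\bf 17}, 2843--2886 (2015).

\bibitem{BT12}
S.\ Bouc, J.\ Th\'evenaz, {\it Stabilizing bisets}, Advances in Math.\
{\bf 229}, 1610--1639 (2012).

\bibitem{DL04}
E.\ Dade, M.\ Loukaki, {\it Linear limits of irreducible characters},
arXiv:math/0412385.

\bibitem{HTW90}
I.\ Hambleton, L.\ Taylor, B.\ Williams, {\it Detection theorems for
$K$-theory and $L$-theory}, J.\ Pure Appl.\ Algebra {\bf 63},
247--299 (1990).

\bibitem{Hup67}
B.\ Huppert, ``Endliche Gruppen I'' (Springer, Berlin, 1967).

\bibitem{Isa76}
I.\ M.\ Isaacs, ``Character Theory of Finite Groups'' (Academic Press,
New York, 1976).

\bibitem{Kro66}
K.\ Kronstein, {\it Characters and systems of subgroups}, J.\ Reine
Angew.\ Math.\ {\bf 224}, 147--163 (1966).

\bibitem{Mon14}
A.\ Monnard, {\it Expansivity and Roquette groups}, arXiv:1406.4821.

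\bibitem{ORS04}
A.\ Olivieri, \'A.\ del R\'{\i}o, J.\ J.\ Sim\'on, {\it On monomial
characters and central idempotents of rational group algebras},
Comm.\ Algebra {\bf 32}, 1531--1550 (2004).

\bibitem{Roq58}
P.\ Roquette, {\it Realisierung von Darstellungen endlicher
nilpotenter Gruppen}, Arch.\ Math.\ {\bf 9}, 241--250 (1958).

\bibitem{Tho68}
J.\ G.\ Thompson, {\it Nonsolvable finite groups all of whose local
subgroups are solvable}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 74},
383--437 (1968).

\bibitem{Wit52}
E.\ Witt, {\it Die algebraische Struktur des Gruppenringes einer
endlichen Gruppe \"uber einem Zahlk\"orper}, J.\ Reine Angew.\ Math.\
{\bf 190}, 231--245 (1952).

\end{thebibliography}
\end{document}
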